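\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\ep}{\epsilon}
\newcommand{\za}{\zeta_2}
\newcommand{\zb}{\zeta_3}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}

\title{Higgs mass matching: Three-loop top-Yukawa corrections in the MSSM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Effective field theory (EFT) predictions of the MSSM Higgs mass use a matching condition for the quartic Higgs coupling that includes the top-Yukawa terms to two loops and their pure QCD correction at three loops. We derive the three-loop top-Yukawa term, of ${\cal O}(y_t^8)$, for degenerate third-generation squarks, light higgsinos and large $\tan\beta$. The result is exact in the stop mixing and in the number of colours, and is given in closed form. The same formula applies at any $\tan\beta$ when the EFT contains both Higgs doublets. We check it against the three-loop running of the standard model and estimate its effect on the Higgs mass.
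\end{abstract}

\section{Introduction}
\noindent The Higgs mass is measured far more accurately than it can be predicted in supersymmetric models. With heavy stops the best predictions match the MSSM onto an EFT and resum the large logarithms, so each new order of resummation needs a new order in the matching of the quartic coupling $\lambda$. In \texttt{FlexibleSUSY} \cite{FS} this is done by \texttt{HSSUSY} and \texttt{FlexibleEFTHiggs}. The top-quark terms beyond one loop that are available for these calculations are:
\begin{itemize}
\item two loops: ${\cal O}(y_t^4g_3^2)$ \cite{BGSS}, ${\cal O}(y_t^6)$ \cite{EZ,VV,BVS} and the mixed QCD--electroweak terms \cite{BDPS};
\item three loops: ${\cal O}(y_t^4g_3^4)$ \cite{HKOV}, the highest order described in Ref.~\cite{FS}, which has since been built into \texttt{FlexibleEFTHiggs} \cite{KSV,KSVW};
\item towers of terms with the highest power of the stop mixing, including the one at ${\cal O}(y_t^6g_3^2)$ \cite{KSV,KS}.
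\end{itemize}
For the pure Yukawa sector at three loops, the leading and next-to-leading logarithms were given in Ref.~\cite{M07}. The effective potential of a general softly broken theory is also known at three loops \cite{M23}, and contains one ingredient of the matching. To our knowledge the ${\cal O}(y_t^8)$ matching condition itself has not been obtained in any limit. Here we derive it for light higgsinos. In the counting of Ref.~\cite{FS} it is the ${\cal O}(\alpha_t^3)$ term of the N$^3$LO matching.

\section{Three-loop top-Yukawa matching}
\noindent We set the gauge couplings, the other Yukawa couplings and the higgsino mass $\mu$ to zero. The superpotential is $y\,H_u\!\cdot\!Q\,U$, with $N$ colours, and
\[
V_{\rm soft}=M^2(|\tilde Q|^2+|\tilde U|^2)+m_H^2|H_u|^2+(yA_t\,H_u\!\cdot\!\tilde Q\,\tilde U+{\rm h.c.}).
\]
We tune $m_H^2$ so that $H_u$ is light and match at the scale $M$ onto an EFT with potential $\frac{\lambda}{2}|H_u|^4$. Since $H_d$ does not interact, this covers two cases. One is the SM with higgsinos at large $\tan\beta$. The other is the two-doublet EFT with higgsinos (\texttt{HTHDMIIMSSMBC} in Ref.~\cite{FS}) at any $\tan\beta$, where $\lambda$ is the coupling usually called $\lambda_2$.

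Let $y_t$ be the $\overline{\rm MS}$ Yukawa coupling of the EFT, $\kappa=1/16\pi^2$, $\alpha=\kappa y_t^2$ and $X=|A_t|^2/M^2$, with $\overline{\rm DR}$ soft parameters. All are taken at the scale $M$. We find
\begin{gather}
\lambda=2N\kappa y_t^4\rho,\qquad \rho=\rho_1+\alpha\rho_2+\alpha^2\rho_3,\nonumber\\
\rho_1=X-\tfrac1{12}X^2,\qquad
\rho_2=\tfrac14+2\za-\tfrac{11}2X+3X^2-\tfrac14X^3,\label{low}
\end{gather}
and the new term
\begin{align}
\rho_3={}&\tfrac{1401}{64}-\tfrac{307}{24}\za+37\zb+18\zeta_4-4B_4
 +N\big(\tfrac{2765}{48}+\tfrac32\za-46\zb\big)\nonumber\\
&+X\Big\{-\tfrac{657}{16}+15\za+98\zb+N\big(\tfrac{4127}{72}+\tfrac{34}3\za+\tfrac{35}2\zb\big)\Big\}\nonumber\\
&+X^2\Big\{\tfrac{115447}{960}-\tfrac{157}{30}\za-\tfrac{589}4\zb+N\big(-\tfrac{7051}{288}-\tfrac{13}4\za+\tfrac{287}{32}\zb\big)\Big\}\nonumber\\
&+X^3\Big\{-\tfrac{47207}{480}+\tfrac{23}{12}\za+\tfrac{727}8\zb-\tfrac89N\Big\}\nonumber\\
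&+X^4\Big\{\tfrac{4307}{160}-\tfrac{1479}{64}\zb+N\big(\tfrac{743}{1152}-\tfrac{105}{256}\zb\big)\Big\},\label{main}
\end{align}
where $\zeta_n=\zeta(n)$ and $B_4=16\,{\rm Li}_4(\frac12)+\frac23\ln^42-\frac23\pi^2\ln^22-\frac{13}{180}\pi^4\approx-1.7628$. For $N=3$,
\begin{equation}
\Delta\lambda^{3\ell}=6\kappa^3y_t^8\,\big(86.19+392.41X-122.50X^2+11.375X^3-0.4042X^4\big).\label{num}
\end{equation}
The rest of this section derives Eq.~\eqref{main}. The integrals are evaluated in the appendices.

\paragraph{Notation.} We set $M=1$ and work in $4-2\ep$ Euclidean dimensions.\footnote{There are no vector fields, so dimensional reduction and dimensional regularisation coincide. No trace involves four independent vectors, so $\gamma_5$ causes no ambiguity.} Each loop has the measure $\int=\int d^{4-2\ep}p/(\pi^{2-\ep}\Gamma(1+\ep))$, and $*$ denotes convolution. With $z=p^2$ and $g=1/(z+1)$, define
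\begin{gather*}
T_n=\textstyle\int g^n,\quad B_{ab}=g^a*g^b,\quad \beta_n=g^n*z^{-1},\quad \gamma_n=g^n*z^{-2},\quad L=z^{-1}*z^{-1},\\
p_\mu\sigma_n=g^n*(p_\mu/z),\quad u=\beta_1-1/\ep,\quad w=L-1/\ep,\quad \hat B=B_{11}-1/\ep,\\
e=1/(1-\ep),\quad h=e-zw,\quad \eta=1/(2-\ep).
\end{gather*}
Laurent series are written as lists that end with the finite part. For example, $[a,b,c]=a/\ep^2+b/\ep+c$.

\paragraph{Matching condition.} We use the decoupling method of Ref.~\cite{CKS}. In a background $m=y\langle H_u^0\rangle$ we expand in $T=m^2$ before integrating. All EFT loops are then scaleless, and the expansion gives the bare EFT couplings. With $a=\kappa y^2$, write the quartic part of the potential as $\kappa NT^2(v_1+av_2+a^2v_3)$. Let $m_E$ be the bare top mass of the EFT and $(m/m_E)^4=1+a\xi_1+a^2\xi_2$. The bare version of $\rho$ is
\begin{equation}
\rho_B=(v_1+av_2+a^2v_3)(1+a\xi_1+a^2\xi_2).\label{bare}
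\end{equation}
The SM $\beta$-functions for $N$ colours \cite{CZ}, whose $\lambda$ is half of ours, give
\begin{align*}
d\rho/d\ln Q^2&=\ep\rho-1+\alpha(5-3\rho)+\alpha^2\big\{b_3+(\tfrac{17}2N-3)\rho+12N\rho^2\big\},\\
d\ln\alpha/d\ln Q^2&=-\ep+(N+\tfrac32)\alpha+(\tfrac32-\tfrac92N)\alpha^2,\qquad b_3=\tfrac{13}2-12\zb-\tfrac{195}8N .
\end{align*}
Solving $d\rho_B/d\ln Q^2=\ep\rho_B$ gives $\rho_B=\rho-1/\ep+\alpha F_1+\alpha^2F_2$, where
\begin{align*}
F_1(\rho)&=\frac3{2\ep^2}+\frac5{2\ep}-\frac{3\rho}\ep,\\
F_2(\rho)&=\frac{5N}{\ep^3}-\frac{39+7N}{12\ep^2}+\frac{b_3}{3\ep}
+\Big(\frac{9-54N}{4\ep^2}+\frac{17N-6}{4\ep}\Big)\rho+\frac{12N}\ep\rho^2 .
\end{align*}
With $a=\alpha(1+\alpha\delta)$, comparison with Eq.~\eqref{bare} yields
\begin{gather}
\rho_1=v_1+1/\ep,\qquad \rho_2=v_2+\xi_1v_1-F_1(\rho_1),\nonumber\\
\rho_3=v_3+\xi_1v_2+\xi_2v_1+\delta\,(v_2+\xi_1v_1)+3\rho_2/\ep-F_2(\rho_1).\label{match}
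\end{gather}
The $\ep$ dependence of $\rho_1$ and $\rho_2$ is kept until the end. The ${\cal O}(\ep)$ part of $v_2$ cancels in $\rho_3$.

\paragraph{Feynman rules.} We keep the auxiliary fields, so that every vertex is cubic, and absorb the trilinear term into the Higgs multiplet through $F_H\to F_H+AH$. A line is a multiplet $P=(P_c,P_b,P_d;P_v)$ of scalar, scalar--auxiliary, auxiliary and fermion propagators, the last being $\sigma\!\cdot\!p\,P_v$. Put
\[
R=\frac1{(z+1+T)^2-TX},\qquad S=(z+1+T)R,\qquad t=\frac1{z+T}.
\]
The Higgs line, the chirality-preserving top line and the chirality-flipping top line are
\[
\cD=\Big(\frac1z,\frac Az,\frac Xz-1;\frac1z\Big),\quad G=(S,-TAR,TS-1;t),\quad K=m(-AR,S,-TAR;t).
\]
The fermion entry of $K$ is a mass term. A numerical subscript on these objects denotes the coefficient of a power of $T$, and $G_0$ is also the bottom line. Thus $S_1=-g^2+Xg^3$, $S_2=g^3-3Xg^4+X^2g^5$ and $R_1=-2g^3+Xg^4$. Two parallel lines combine as superfields:
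\begin{align*}
(PP')_c&=P_c*P'_c,\qquad (PP')_b=P_c*P'_b+P_b*P'_c,\\
(PP')_d&=P_c*P'_d+P_d*P'_c+2P_b*P'_b-2(p_\mu P_v)*(p_\mu P'_v),\\
p_\mu(PP')_v&=P_c*(p_\mu P'_v)+(p_\mu P_v)*P'_c .
\end{align*}
They close into a vacuum graph through $(P|P')=\int(P_cP'_d+P_dP'_c+2P_bP'_b+2zP_vP'_v)$. Put $\Sigma=\cD G$. In units of $a$, the self-energies are $\Sigma$ for $t_L$ and $b_L$, $\Sigma+\Sigma_0$ for $t_R$, $NGG$ for $H^0$ and $NGG_0$ for $H^\pm$. There is also a chirality-flipping $H^0$ self-energy $NKK$.

\paragraph{Counterterms.} The MSSM anomalous dimensions \cite{MV} give the kinetic factors
\[
1-n_ia/\ep-n_i(N+3-n_i)\,k\,a^2,\qquad k=\frac{1-\ep}{2\ep^2},\qquad (n_H,n_Q,n_U)=(N,1,2).
\]
By the spurion rule \cite{Yamada}, an $\ell$-loop squark counterterm is proportional to $(1,\ell A,\ell^2X+2\ell-1-z;1)$. The one-loop counterterms are included in the self-energies from now on, so that
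\[
\Sigma_0=(u,\,Au,\,Xu+h;\,s_0),\qquad 2s_0=u+w+(u-e)/z .
\]
Tuning the Higgs mass requires $m_H^2=2eNa$. This insertion and the two-loop counterterms contribute to $v_3$ the term
\[
v_3^{\rm ct}=(3N+4)\,k\int\big\{S_1-4XR_1+(4X+3-z)S_2\big\}+\frac{6Ne}{\ep}\int S_2 .
\]
Graphs that are reducible through $F_H$ are removed by a shift of $F_H$ proportional to $H$, chosen to cancel the $\bar F_HH$ mixing at zero momentum. This shift is why we distinguish $A$ from $A_t$. The mixing vanishes at one loop, because $\hat B(0)=0$. At two loops it is $Na^2A\{3\int(g^3(Xu+h)-g^2u)-6k\}=-3\za Na^2A$. Hence $A=A_t(1+3\za Na^2)$. We calculate with $X=A^2$ and restore $A_t$ by adding $6N\za(X-X^2/6)$ to $\rho_3$.

\paragraph{One- and two-loop input.} Expanding $-\int\ln R$ gives $v_1=-1/\ep+X-(1+\ep)X^2/12$. At two loops $v_2=-3(\Sigma_0|G_2)-(\Sigma_1|G_1)$, with
\[
(\Sigma_0|G_2)=[\tfrac12,-1,-2\za]-\tfrac{11}{24}X^2+\tfrac1{18}X^3,\qquad
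(\Sigma_1|G_1)=[-1,4\za-1]+7X-\tfrac74X^2+\tfrac1{12}X^3 .
\]
At zero momentum the kinetic factors of the light fields are $Z_H=1+aN(X/6-1/\ep)$ and
\[
Z_Q=1+as+a^2\{NY_H+2Y_Q-(N+2)k\},\qquad Z_U=1+2as+a^2\{2NY_H+2Y_Q-(2N+2)k\},
\]
where $s=\eta/2-1/(2\ep)$. The terms $Y_H$ and $Y_Q$ come from a self-energy inserted in the Higgs line and in the coloured line. The mass term becomes $m(1+a^2\delta_m)$, where $\delta_m$ comes from cutting a $K$ line of the tetrahedron below. These quantities are
\begin{align*}
Y_H&=\eta\int\Big\{(1-\ep)\frac{X\hat B-zw}{z^3}-(2s_0-w)g^2\Big\}\\
&=[\tfrac14,-\tfrac18,\tfrac12\za-\tfrac{13}{16}]+\ep(\tfrac74\za-\tfrac12\zb-\tfrac{85}{32})+X\big([\tfrac1{12},-\tfrac{13}{72}]+\tfrac{169}{432}\ep\big),\\
Y_Q&=\eta\int\Big\{(1-\ep)\frac{g^2(Xu+h)}z-\frac{s_0}{z^2}\Big\}\\
&=[\tfrac38,-\tfrac5{16},\tfrac{11}{32}-\tfrac14\za]+\ep(\tfrac{43}{64}-\tfrac18\za+\tfrac14\zb)+X\big(1-\tfrac12\za+\ep(\tfrac52-\tfrac54\za+\tfrac12\zb)\big),\\
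\delta_m&=\iint\frac{2p\cdot q\;g(p)}{p^2q^2}\Big\{\frac{g(q)}{2(p+q)^2}-\frac{(g-Xg^2)(p+q)}{q^2}\Big\}\\
&=[\tfrac12,1-\za]+\ep(\tfrac32-\za+\zb)+2X\big(1-\za+\ep(\zb-1)\big).
\end{align*}
Now $m_E^2=m^2(1+a^2\delta_m)^2/(Z_QZ_U)$, and at one loop $a/(Z_HZ_QZ_U)=\alpha+(N+\frac32)\alpha^2/\ep$. Therefore
\[
\xi_1=6s,\qquad \xi_2=13s^2+6N(Y_H-k)+8(Y_Q-k)-4\delta_m,\qquad \delta=NX/6+3\eta/2 .
\]
Equation~\eqref{match} then gives Eq.~\eqref{low}, which agrees with the limit $\mu\to0$, $\tan\beta\to\infty$ of Ref.~\cite{VV}.

\paragraph{Three loops.} With cubic vertices an irreducible three-loop vacuum graph is either a ring with two self-energy insertions or a tetrahedron. The ring is made of coloured lines ($\cC$) or Higgs lines ($\cH$). In the tetrahedron ($\cT$) two Higgs lines cross on one colour loop. So $v_3=v_3^{\rm ct}-\frac12\cC-\frac N2\cH-\cT$, and
\begin{equation}
\rho_3=\big(\cR-\tfrac12\cC-\cT\big)+N\big(\cR'-\tfrac12\cH\big)+6N\za\big(X-\tfrac16X^2\big).\label{sum}
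\end{equation}
Here $\cR+N\cR'$ is the right-hand side of Eq.~\eqref{match} with $v_3$ replaced by $v_3^{\rm ct}$. The input above gives
\begin{align*}
\cR={}&[-\tfrac74,\tfrac{15}8,\tfrac{23}{24}-2\za+4\zb,\tfrac{155}{32}+\tfrac32\za+2\zb]+X[12,-16-4\za,-\tfrac{633}{16}+12\za+4\zb]\\
&+X^2[-5,\tfrac13,\tfrac{769}{64}+\tfrac{23}6\za]+X^3[\tfrac23,\tfrac13,-\tfrac{59}{48}-\tfrac13\za],\\
\cR'={}&[-\tfrac{13}2,\tfrac{13}3,13-3\za,\tfrac{303}{16}-\tfrac{21}2\za+3\zb]+X[\tfrac{83}4,-\tfrac{31}2,-\tfrac{733}{72}+\tfrac{10}3\za]\\
&+X^2[-\tfrac{19}4,-\tfrac{145}{12},\tfrac{343}{96}-\tfrac14\za]+X^3[\tfrac12,\tfrac94,\tfrac{301}{144}]+X^4[-\tfrac1{12},-\tfrac5{24}].
\end{align*}
Appendices \ref{aC}--\ref{aT} give
\begin{align}
\cC={}&[-\tfrac72,\tfrac{13}{12},\tfrac7{12}+4\za,-\tfrac{3593}{96}+\tfrac{103}{12}\za+34\zb]+X[24,8\za-48,67-22\za-116\zb]\nonumber\\
&+X^2[-10,\tfrac23,-\tfrac{12649}{60}+\tfrac{212}{15}\za+236\zb]+X^3[\tfrac43,\tfrac23,\tfrac{15019}{80}-\tfrac92\za-168\zb]\nonumber\\
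&+X^4(46\zb-\tfrac{19399}{360}),\label{C}\\
\cH={}&[-13,\tfrac{26}3,26-6\za,-\tfrac{232}3-24\za+98\zb]+X[\tfrac{83}2,-31,-135-4\za-35\zb]\nonumber\\
&+X^2[-\tfrac{19}2,-\tfrac{145}6,\tfrac{505}9+4\za-\tfrac{287}{16}\zb]+X^3[1,\tfrac92,\tfrac{143}{24}]+X^4[-\tfrac16,\tfrac{105}{128}\zb-\tfrac{983}{576}],\label{H}\\
\cT={}&[\tfrac43,\tfrac23-4\za+4\zb,\tfrac53+10\za-52\zb-18\zeta_4+4B_4]+X[8-8\za,8\za-32-36\zb]\nonumber\\
&+X^2(2\za-\tfrac{17}6+\tfrac{117}4\zb)+X^3(\tfrac{13}4-\tfrac{55}8\zb)+X^4(\tfrac7{288}+\tfrac7{64}\zb).\label{T}
\end{align}
All poles cancel in Eq.~\eqref{sum}, and the finite part is Eq.~\eqref{main}.

The cancellation amounts to 19 conditions, one for each pole at each power of $X$ and $N$. In particular the single pole at $X=0$ reproduces all three terms of the three-loop SM coefficient $b_3$.\footnote{The poles do not test the finite part of a convergent integral. The calculation was done by hand and has not been repeated with computer algebra, so we list the intermediate results.}

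To see the size of the correction, take $y_t=0.8$ and use $\Delta M_h\approx v^2\Delta\lambda/(2M_h)$ with $v=246$~GeV, ignoring the running of the shift. Equation~\eqref{num} then gives about $+5$, $+29$, $-2$ and $-41$~MeV at $X=0$, $2$, $6$ and $9$. The small value at maximal mixing, $X=6$, is due to a zero of the polynomial nearby.

\section{Conclusions}
\noindent We have extended the top-Yukawa matching of the Higgs quartic coupling from two loops to three, with the full dependence on stop mixing. The result is a polynomial in the variables that \texttt{HSSUSY} already uses. Its effect on the Higgs mass is at most a few tens of MeV for $|A_t|\le3M$, so this order is not what limits the present accuracy. The derivation assumes degenerate squarks, $\mu\ll M$ and matching at the scale $M$. General spectra and the complete ${\cal O}(y_t^6g_3^2)$ term, which may be larger, remain to be calculated.

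\appendix
\section{Integrals}\label{aI}
\noindent The reductions use integration by parts \cite{CT}, applied to massive vacuum graphs as in Ref.~\cite{B92}. Feynman parameters give $L=\Gamma(1-\ep)^2z^{-\ep}/(\ep\Gamma(2-2\ep))$ and, with $c=\Gamma(2-\ep-s)/(\Gamma(2-\ep)\Gamma(1+\ep)\Gamma(a))$,
\begin{gather*}
\int\frac{g^a}{z^s}=c\,\Gamma(a+s-2+\ep),\qquad
\int\frac{\beta_a}{z^s}=c\,\frac{\Gamma(1-\ep)\Gamma(s-1+\ep)\Gamma(a+s-3+2\ep)}{\Gamma(s)\Gamma(1+\ep)},\\
\int\frac{B_{ab}}{z^s}=c\,\frac{\Gamma(a+s-2+\ep)\Gamma(b+s-2+\ep)\Gamma(a+b+s-4+2\ep)}{\Gamma(b)\Gamma(a+b+2s-4+2\ep)\Gamma(1+\ep)} .
\end{gather*}
Rerouting momenta gives $\int\beta_ag^b=\int B_{ab}/z$ and $\int\beta_a\beta_b=\int B_{ab}L$.

\paragraph{Bubbles with one massive line.} With a prime denoting $d/dz$,
\begin{gather*}
\beta_{n+1}=g\{T_{n+1}+(n-2+2\ep)\beta_n/n\},\qquad z\sigma_{n+1}=T_{n+1}-(1-\ep)\beta_n/n,\\
\beta_n'=n(\sigma_{n+1}-\beta_{n+1}),\qquad \ep\gamma_n=n(n-1+\ep)\beta_{n+1}-n(n+1)\beta_{n+2},\\
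z\beta_2'=g+(2\ep g-1-\ep)\beta_2,\qquad z(1+z)u'=1-z-(1-\ep+\ep z)u .
\end{gather*}
Define $m_k=\int z^{-s}g^k\beta_2$, $f_k=\int g^k\beta_2^2$ and $n_j=\int u^2/z^j$. The identity $\int(2-\ep+z\partial_z)(\cdots)=0$ gives
\begin{gather*}
(k+2\ep)m_{k+1}=(k+s-1+2\ep)m_k-\textstyle\int z^{-s}g^{k+1},\qquad
(k+4\ep)f_{k+1}=(k+3\ep)f_k-2\int\beta_2g^{k+1},\\
(j-\ep)n_j=(3-3\ep-j)n_{j-1}+2\textstyle\int u\,(z^{-j}-z^{1-j}).
\end{gather*}
The starting values $m_0$, $f_0$ and $n_0$ are $\Gamma$ functions. With partial fractions, these relations determine every product of two such bubbles that we need. Put $\Theta=[\frac13,-\frac13,-\frac13,-\frac53]$. The moments $\int Fg^k$, for consecutive $k$ starting from $k_0$, are
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l}
F&k_0&\\\hline
u&1&[-2,-6],\ [-\frac12,\frac12,\frac12],\ 0,\ \frac1{12},\ \frac1{18},\ \frac3{80}\\
h&2&[-1,2,4+2\za],\ [\frac12,-\frac12,\frac12-\za],\ 0,\ -\frac1{24},\ -\frac1{60}\\
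\beta_2^2&0&[\frac13,\frac13,\frac13,\frac13+\frac83\zb],\ 2\zb,\ 2\zb-2,\ 2\zb-\frac94\\
\beta_2u&1&[-\frac13,0,\frac23,2-\frac83\zb],\ 2-2\zb,\ \frac52-2\zb,\ \frac{89}{36}-2\zb\\
\beta_2w&1&[-\frac13,0,\frac23,2+\frac13\zb],\ 2-\za,\ \frac54-\frac12\za,\ \frac{29}{36}-\frac13\za\\
u^2&2&\Theta+\frac83\zb,\ 2\zb-2,\ 2\zb-\frac73,\ 2\zb-\frac{85}{36},\ 2\zb-\frac{641}{270}\\
uw&2&\Theta+2\za-\frac13\zb,\ \za-1,\ \frac12\za-\frac7{12}\\
w^2&2&\Theta+2\za+\frac23\zb,\ \za,\ \frac13+\frac13\za\\
uh&3&-\Theta-1-\za+\frac13\zb,\ \frac12-\frac12\za,\ \frac14-\frac16\za,\ \frac{187}{1440}-\frac1{12}\za\\
h^2&4&\Theta+\frac16+\frac13\za+\frac23\zb,\ \frac12\za-\frac12,\ \frac1{10}\za-\frac2{15}
\end{array}
\]
We also have $n_1=[\frac23,1,-\frac43,-15-2\za+\frac{16}3\zb]$, $n_2=[\frac13,-\frac13,-\frac43,-\frac{19}6-\za+\frac83\zb]$, $n_3=[1,\frac73+\frac23\za]$ and $n_4=[-\frac7{12},-\frac{95}{48}-\frac16\za]$.

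\paragraph{Bubbles with two massive lines.} These obey $(1-2\ep)\hat B=2-(z+4)B_{21}$ and $z(z+4)\hat B'=-z-(2+\ep z)\hat B$. So $k_j=\int\hat B^2/z^j$ satisfies
\[
4(1-\ep-j)k_j+(3-3\ep-j)k_{j-1}=2\textstyle\int\hat Bz^{1-j}.
\]
At $\ep=0$ put $z=4\sinh^2(\tau/2)$, so that $\hat B=2-\tau\coth(\tau/2)$ and $w=2-\ln z$. The convergent integral $\int_0^\infty dz\,(\hat B^2/z-zg^2w^2)=4\zb-2\za$ fixes $k_2=\Theta+\frac{14}3\zb$. The recurrence then gives $k_1=[\frac43,2,-\frac83,\frac{56}3\zb-30]$ and $k_0=[\frac{11}3,\frac{23}2,\frac{179}{12}]$.

Higher indices follow from two identities. The first is mass scaling. For any three-loop integral $I$ whose indices sum to $\nu$,
\begin{equation}
\textstyle\sum_{i\ {\rm massive}}a_i\,I(a_i\to a_i+1)=(\nu-6+3\ep)\,I.\label{scale}
\end{equation}
The second is $\Box g^n=4n(n-1+\ep)g^{n+1}-4n(n+1)g^{n+2}$, which may be applied to either line of a bubble. Convergent integrals are taken at $\ep=0$. There, with $f=B_{21}=\tau/(2\sinh\tau)$, $\phi=(1+2f)/(z+4)$ and $\psi=(1-2f)/z$,
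\begin{gather*}
B_{31}=\tfrac14(\phi+\psi),\quad B_{22}=-2f'=\tfrac12(\phi-\psi),\quad B_{32}=-\tfrac12\phi',\quad B_{33}=-\tfrac12(zB_{31})'',\\
B_{41}=\tfrac13(B_{31}+B_{32}),\quad B_{51}=\tfrac12B_{41}+\tfrac16B_{33},\quad \hat B/z=2\psi-f .
\end{gather*}
Put $Z=7\zb=2\int_0^\infty\tau^2d\tau/\sinh\tau$. The integrals over $z$ of $f^2$, $f\phi$, $f\psi$, $\phi^2$, $\phi\psi$ and $\psi^2$ are
\[
\tfrac Z4,\quad \tfrac Z8,\quad \tfrac Z8-\tfrac12,\quad \tfrac Z{16}+\tfrac18,\quad \tfrac Z8-\tfrac34,\quad \tfrac Z{16}-\tfrac38 .
\]
For $J_n(ab,cd)=\int B_{ab}B_{cd}/z^n$, with the label $0$ standing for $\hat B$, we obtain
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
&n=0&n=1&n=2\\\hline
0,21&&[-\frac13,0,\frac23,2-\frac{2Z}3]&-1\\
0,31&[-\frac13,-2,\frac Z2-\frac{16}3]&[-\frac14,\frac14,\frac34-\frac Z8]&\frac Z{32}-\frac7{16}\\
0,22&[-\frac23,\frac13,\frac13,\frac{1-Z}3]&1-\frac Z4&\frac Z{16}-\frac58\\
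0,41&[-\frac1{12},-\frac34,\frac Z8-\frac{29}{12}]&[-\frac1{12},0,\frac{11}{24}-\frac Z{16}]&\frac{3Z}{128}-\frac{17}{64}\\
0,32&[-\frac14,\frac14,\frac14-\frac Z8]&\frac38-\frac Z{16}&\frac{5Z}{128}-\frac{23}{64}\\
0,51&[-\frac1{24},-\frac38,\frac{7Z}{128}-\frac{89}{64}]&[-\frac1{24},-\frac1{48},\frac{33}{128}-\frac{9Z}{256}]&\frac{17Z}{1024}-\frac{2431}{13824}\\
0,33&\frac5{32}-\frac{3Z}{64}&\frac{11}{64}-\frac{3Z}{128}&\frac{15Z}{512}-\frac{595}{2304}\\
21,21&[\frac13,\frac13,\frac13,\frac{1-Z}3]&\frac Z4&[-\frac14,\frac12-\frac Z{16}]\\
21,31&[\frac14,\frac14,\frac14-\frac Z8]&\frac Z{16}-\frac18&[-\frac1{12},\frac{41}{576}-\frac{3Z}{128}]\\
21,22&\frac Z4&\frac14&[-\frac1{12},-\frac5{288}-\frac Z{64}]\\
31,31&[\frac14,\frac5{32}-\frac{3Z}{64}]&\frac{3Z}{128}-\frac7{64}&[-\frac1{36},\frac1{256}-\frac{5Z}{512}]\\
22,22&\frac Z{16}-\frac38&\frac5{16}-\frac Z{32}&[-\frac1{36},\frac Z{128}-\frac{89}{576}]\\
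21,41&[\frac1{12},\frac16,\frac3{16}-\frac Z{32}]&\frac{3Z}{128}-\frac7{192}&\\
21,32&\frac Z{32}+\frac1{16}&\frac Z{128}+\frac1{64}&
\end{array}
\]

\section{Coloured ring}\label{aC}
\noindent Summing over $t_L$, $t_R$, $b_L$ and the chirality-flipping ring, $\cC$ is the $T^2$ coefficient of
\[
\int{\rm Str}\big\{(\Sigma G)^2+((\Sigma+\Sigma_0)G)^2+(\Sigma G_0)^2+2\Sigma K(\Sigma+\Sigma_0)K\big\}.
\]
In the bosonic trace a propagator is the matrix $\big(\begin{smallmatrix}P_c&P_b\\P_b&P_d\end{smallmatrix}\big)$, and a self-energy is the same matrix with $c\leftrightarrow d$. The fermionic trace is $-2z^2\Sigma_v\Sigma_v'G_vG_v'$ for $G$ lines and $+2z\Sigma_v\Sigma_v'K_v^2$ for $K$ lines. Write $\Sigma_i=(c_i,Ab_i,d_i;s_i)$. The product rule gives
\begin{align*}
c_1&=-\beta_2+X\beta_3,\qquad b_1=-2\beta_2+X\beta_3,\qquad s_1=-\sigma_2+X\sigma_3-\ep L/z,\\
d_1&=u+2-2(1-\ep)w-X(\tfrac12+3\beta_2)+X^2\beta_3,\\
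c_2&=\beta_3-3X\beta_4+X^2\beta_5,\qquad b_2=3\beta_3-4X\beta_4+X^2\beta_5,\\
d_2&=-\tfrac12-\beta_2-(1-\ep)(1-2\ep)L/z+X(3T_4+6\beta_3)-X^2(T_5+5\beta_4)+X^3\beta_5,\\
s_2&=\sigma_3-3X\sigma_4+X^2\sigma_5-(1+\ep)(1-2\ep)L/(2z^2).
\end{align*}
Let $\cC_{ij}$ be the bosonic part containing $\Sigma_i$ and $\Sigma_j$, and $\cC_f$ the fermionic part. Then
\begin{align*}
\cC_{00}=\int\big\{&h^2(15g^4-56Xg^5+23X^2g^6)+uh(-16g^3+164Xg^4-184X^2g^5+46X^3g^6)\\
&+u^2(15g^2-148Xg^3+253X^2g^4-138X^3g^5+23X^4g^6)\big\},\\
\cC_{10}=\int\big\{&d_1\big(h(18Xg^4-12g^3)+u(6g^2-36Xg^3+18X^2g^4)\big)\\
&+Xb_1\big(u(48g^2-36Xg^3)-24hg^3\big)+c_1\big(6hg^2+u(18Xg^2-12g)\big)\big\},\\
\cC_{11}=\int\phantom{\big\{}&3(d_1^2g^2-2Xb_1^2g+c_1^2),\qquad \cC_{20}=8\int\{d_2(Xu+h)g^2-2Xb_2ug+c_2u\},\\
\cC_f=\int\big\{&-16s_0s_2-6s_1^2+36s_0s_1/z-46s_0^2/z^2\big\}.
\end{align*}
Inserting the moments of Appendix \ref{aI},
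\begin{align*}
\cC_{00}={}&46\Theta+\tfrac{37}2+21\za+\tfrac{134}3\zb+X(406-110\za-296\zb)+X^2(\tfrac{989}{30}\za+506\zb-\tfrac{3197}5)\\
&+X^3(\tfrac{238901}{720}-\tfrac{23}6\za-276\zb)+X^4(46\zb-\tfrac{14743}{270}),\\
\cC_{10}={}&[-12,0,24,54-6\za-30\zb]+X[9,-9,120\za+192\zb-321]\\
&+X^2(450-27\za-324\zb)+X^3(108\zb-\tfrac{1101}8)+\tfrac12X^4,\\
\cC_{11}={}&[2,2,2,2-24\za+28\zb]-X[3,3,3+30\za+12\zb]+X^2[\tfrac32,54\zb-33]-\tfrac{15}4X^3+\tfrac18X^4,\\
\cC_{20}={}&[-4,\tfrac{20}3,8\za-24,-\tfrac{184}3]+X[24,8\za-28,0]+X^2[-\tfrac{31}3,-2,5+\tfrac{16}3\za]\\
&+X^3[\tfrac43,\tfrac23,-\tfrac{97}{36}-\tfrac23\za]+\tfrac5{54}X^4,\\
\cC_f={}&[-\tfrac{29}6,\tfrac{31}4,\tfrac{167}{12}-4\za,\tfrac{2503}{96}+\tfrac{211}{12}\za-\tfrac{26}3\zb]-X[6,8,15+2\za]+X^2[\tfrac13,\tfrac76,\tfrac{79}{12}+\tfrac{17}6\za].
\end{align*}
Their sum is Eq.~\eqref{C}.

\section{Higgs ring}\label{aH}
\noindent For a Higgs self-energy $\Pi$, let $\Pi^H=\Pi_d+2A\Pi_b+X\Pi_c$, $A\Pi^M=\Pi_b+A\Pi_c$ and $\Pi^F=\Pi_c$. A ring closed with two $\cD$ lines gives
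\[
\{\Pi,\Pi'\}=\int\big(\Pi^H\Pi'^H/z^2-2X\Pi^M\Pi'^M/z+\Pi^F\Pi'^F-2\Pi_v\Pi'_v\big).
\]
The neutral, charged and chirality-flipping rings add up to
\[
\cH=2\{\Pi_0,\Pi_2\}+5\{\Pi_1,\Pi_1\}+\{\Pi_K,\Pi_K\}.
\]
Here $\Pi_0$ is $G_0G_0$ after subtraction and tuning, $\Pi_1=G_1G_0$, $\Pi_2=3G_2G_0+G_1G_1$, and $\Pi_K=KK/T$ at $T=0$. The fermion entry of $\Pi_K$ is a mass term, $-2A\beta_2$, so in its ring $-2\Pi_v^2$ is replaced by $8X\beta_2^2/z$. With $B_+=3B_{51}+B_{33}$, the components are
\begin{align*}
\Pi_0^H&=X\hat B-zw,\qquad \Pi_0^M=\Pi_0^F=\hat B,\qquad \Pi_{0v}=2s_0-w,\\
\Pi_1^H&=B_{11}+1/\ep-2(1-\ep)L-X(\tfrac12+3B_{21})+X^2B_{31},\\
\Pi_1^M&=-2B_{21}+XB_{31},\qquad \Pi_1^F=-B_{21}+XB_{31},\qquad \Pi_{1v}=-\beta_2+X\sigma_3,\\
\Pi_2^H&=-\tfrac32-5B_{21}-(1-2\ep)(3-5\ep)L/z+X(9T_4+20B_{31}+7B_{22})\\
&\quad-X^2(3T_5+15B_{41}+6B_{32})+X^3B_+,\\
\Pi_2^M&=9B_{31}+3B_{22}-X(12B_{41}+4B_{32})+X^2B_+,\\
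\Pi_2^F&=3B_{31}+B_{22}-X(9B_{41}+2B_{32})+X^2B_+,\\
\Pi_{2v}&=3\sigma_3-2\beta_2'-\tfrac32\gamma_1'+X(2\beta_3'-9\sigma_4)+3X^2\sigma_5,\\
\Pi_K^H&=2(B_{11}-L)-4XB_{21}+X^2B_{22},\qquad \Pi_K^M=-2B_{21}+XB_{22},\qquad \Pi_K^F=XB_{22}.
\end{align*}
Appendix \ref{aI} then gives
\begin{align*}
\{\Pi_0,\Pi_2\}={}&[-\tfrac52,\tfrac{11}3,9-3\za,\tfrac{62}3-12\za+\tfrac{57}2\zb]+X[\tfrac{35}4,-\tfrac{27}2,\tfrac{23Z}8-\tfrac{81}2-5\za]\\
&+X^2[-\tfrac{15}4,\tfrac34,\tfrac{631}{64}+\tfrac34\za-\tfrac{105Z}{128}]+X^3[\tfrac12,\tfrac14,\tfrac{163}{48}-\tfrac{21Z}{64}]+X^4(\tfrac{81Z}{1024}-\tfrac{1207}{1536}),\\
\{\Pi_1,\Pi_1\}={}&[-\tfrac43,0,\tfrac43,\tfrac{Z-56}3]+X[4,0,-10-2\za-\tfrac{7Z}4]+X^2[-\tfrac13,-\tfrac{13}3,\tfrac{4699}{864}+\tfrac12\za-\tfrac{3Z}{64}]\\
&+X^3[\tfrac23,\tfrac{3Z}{32}-\tfrac5{72}]+X^4[-\tfrac1{36},\tfrac1{256}-\tfrac{5Z}{512}],\\
\{\Pi_K,\Pi_K\}={}&[-\tfrac43,\tfrac43,\tfrac43,\tfrac{88}3\zb-\tfrac{76}3]+X[4,-4,16\za-4-2Z]+X^2[-\tfrac13,-4,\tfrac{1987}{216}-\tfrac{11Z}{16}]\\
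&+X^3[\tfrac23,\tfrac{3Z}{16}-\tfrac{35}{72}]+X^4[-\tfrac1{36},\tfrac Z{128}-\tfrac{89}{576}],
\end{align*}
and hence Eq.~\eqref{H}.

\section{Tetrahedra}\label{aT}
\noindent Let vertices 1 and 2 be chiral and vertices 3 and 4 antichiral, and let $z_{ij}$ be the squared momentum on line $ij$. The graph is $K_{12}G_{23}K_{34}G_{14}\cD_{13}\cD_{24}$, and only the neutral Higgs multiplet contributes. We sort its components into six classes. The bosonic ones have no contact term ($\cT_W$), a contact term on a Higgs line ($\cT_H$) or one on a $G$ line ($\cT_G$). The others contain a fermion triangle ($\cT_\triangle$) or a box of two quarks and two higgsinos ($\cT_1$, $\cT_2$). The box of four quarks is scaleless.

Define the matrices $V=\big(\begin{smallmatrix}m&A\\0&m\end{smallmatrix}\big)$ and $P=\big(\begin{smallmatrix}S&-mAR\\-mAR&S\end{smallmatrix}\big)$, and the functions $\beta_R=R*z^{-1}$ and $\beta_S=(S-XR)*z^{-1}$. The six classes are the $T^2$ coefficients of
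\begin{align*}
\cT_W&=\int{\rm tr}\big(VP_{12}VP_{23}V^\dagger P_{34}V^\dagger P_{14}\big)/(z_{13}z_{24}),\\
\cT_H&=T\int\big\{X(R*S)^2-2(S*S+TX\,R*R-X\,R*S)^2/z\big\},\\
\cT_G&=T\int\big\{X\beta_R^2-2\beta_S^2S-4TX\beta_S\beta_RR-2TX\beta_R^2S\big\},\\
\cT_\triangle&=4T\int t_{12}t_{23}(z_{13}+z_{23}-z_{34})\big\{(S-XR)_{34}S_{14}+TXR_{34}R_{14}\big\}/(z_{13}z_{24}),\\
\cT_1&=T\int t_{12}t_{34}S_{23}S_{14}(z_{12}+z_{34}-z_{14}-z_{23})/(z_{13}z_{24}),\\
\cT_2&=TX\int R_{12}R_{34}t_{14}t_{23}(z_{12}z_{34}-z_{13}z_{24}-z_{14}z_{23})/(z_{13}z_{24}).
\end{align*}
Every term with a cancelled line is covered by Appendix \ref{aI}. Three families of six-line integrals remain, labelled by the powers of $g$:
\begin{itemize}
\item $W_{abcd}$ has four massive lines, in cyclic order around the colour loop.
\item $\cA_{ab}$ has two adjacent massive lines. In $\dot\cA_{ab}$ one of the lines 12 and 23 is squared, and the two choices are summed.
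\item $\cN_{ab}$ has two opposite massive lines. In $\dot\cN_{ab}$ one massless line is squared.
\end{itemize}
They enter as
\begin{align*}
\cT_W={}&2W_{1111}-32XW_{2111}+X^2(8W_{2121}+20W_{2211}+24W_{3111})\\
&-X^3(8W_{3121}+6W_{2221}+8W_{3211}+4W_{4111})+2X^4(W_{4121}+W_{2321}),\\
\tfrac14\cT_\triangle\supset{}&-2\cA_{21}-\dot\cA_{11}+X(\dot\cA_{21}-\dot\cA_{11}-4\cA_{21}+4\cA_{31}+2\cA_{22})+X^2(2\cA_{31}-\cA_{41}-\cA_{32}),\\
\cT_1\supset{}&-4\cN_{21}-4\dot\cN_{11}+2X(2\cN_{31}-\cN_{21}),\\
\cT_2\supset{}&4X(\cN_{31}+\cN_{22}-\cN_{21}-\cN_{32})-2X(\dot\cN_{11}-2\dot\cN_{21}+\dot\cN_{22})\\
&+2X^2(\cN_{31}-\cN_{41}-\cN_{32}+\cN_{42}).
\end{align*}
From Ref.~\cite{B98} we take the pole $2\zb/\ep$, common to all tetrahedra with unit indices, and the value $W_{1111}=[2\zb,6\zb-9\zeta_4+2B_4]$. The triangle rule \cite{CT} gives
\begin{align*}
(a+b-2+2\ep)W_{abcd}={}&a\{W_{a+1,b,c,d-1}-J_1(a{+}1\,b,cd)\}+b\{W_{a,b+1,c-1,d}-J_1(a\,b{+}1,cd)\},\\
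(1-2\ep-b)\cA_{ab}={}&\textstyle\int\beta_a\{\gamma_b+(1-2\ep)Lg^b+b\beta_{b+1}\}/z-b\,\cA_{a-1,b+1},\\
\dot\cA_{11}={}&-2\ep\cA_{11}+2(1-2\ep)\textstyle\int L(B_{11}-\beta_1)/z^2,\\
\dot\cN_{ab}={}&\dot\cN_{a-1,b}+(a-1+\ep)\cN_{ab}-a\,\cN_{a+1,b}-\textstyle\int\gamma_b\beta_a/z .
\end{align*}
The boundary values are $W_{abc0}=\int\beta_a\beta_cg^b$, $\cA_{0b}=\int L\beta_b/z$ and $\dot\cN_{0b}=-(1-2\ep)\int L^2g^b/z$. Together with Eq.~\eqref{scale} and the symmetries of the graphs, these equations have the solution
\begin{gather*}
W_{2111}=\tfrac32\zb,\quad W_{2121}=\tfrac14,\quad W_{2211}=\tfrac Z8-\tfrac34,\quad W_{3111}=\tfrac58-\tfrac18\zb,\\
W_{3121}=\tfrac7{32}-\tfrac Z{64},\quad W_{2221}=\tfrac Z{32}-\tfrac3{16},\quad W_{3211}=\tfrac{3Z}{64}-\tfrac9{32},\quad W_{4111}=\tfrac{17}{32}-\tfrac{17}{64}\zb,\\
W_{4121}=\tfrac{289}{2304}-\tfrac{5Z}{512},\quad W_{2321}=\tfrac{9Z}{512}-\tfrac{29}{256},\\
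\cA_{21}=\cN_{21}=3\zb,\quad \cA_{22}=2\cA_{32}=1,\quad \cA_{31}=\tfrac32\zb-\tfrac12,\quad \cA_{41}=\zb-\tfrac12,\\
\cN_{22}=2\cN_{32}=\tfrac72\zb-2\za,\quad \cN_{31}=\za-\tfrac14\zb,\quad \cN_{41}=\za-\tfrac34\zb,\quad \cN_{42}=\tfrac13-\tfrac23\za+\tfrac78\zb,\\
\dot\cA_{11}=[1,2\za-4,17-10\zb],\quad \dot\cN_{11}=[-2\za,3\zb-8\za],\quad \dot\cN_{22}=[-1,3-4\za-\tfrac72\zb],\\
2\dot\cA_{21}=(1+3\ep)\dot\cA_{11},\qquad 2\dot\cN_{21}=(1+3\ep)\dot\cN_{11}.
\end{gather*}
The six classes are then
\begin{align*}
\cT_W={}&[4\zb,12\zb-18\zeta_4+4B_4]-48\zb X+X^2(2+\tfrac{29}2\zb)-X^3(\tfrac12+2\zb)+X^4(\tfrac7{288}+\tfrac7{64}\zb),\\
\cT_H={}&[\tfrac43,4,\tfrac{28}3,20-\tfrac{112}3\zb]+X[-5,-13,14\zb-29]+X^2[\tfrac12,\tfrac73,\tfrac{35}6+\tfrac72\zb]+X^3(\tfrac1{12}-\tfrac78\zb),\\
\cT_G={}&[\tfrac43,\tfrac{10}3,6,\tfrac{26}3-\tfrac{16}3\zb]-X[5,12,24]+X^2[\tfrac12,\tfrac73,\tfrac{22}3+4\zb]+X^3(\tfrac{11}3-4\zb),\\
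\cT_\triangle={}&-[\tfrac83,4,\tfrac{20}3+8\za,4+8\za+\tfrac{16}3\zb]+X[8,30-8\za,14+8\za+4\zb]\\
&+X^2[-\tfrac23,-4,\tfrac43\za+8\zb-\tfrac{52}3],\\
\cT_1={}&[-2,4\za-8,18\za-16\zb-23]+X[1,5-7\zb],\\
\cT_2={}&X[2,2,2+\zb]+X^2[-\tfrac13,-\tfrac23,\tfrac23\za-\tfrac34\zb-\tfrac23].
\end{align*}
Their sum is Eq.~\eqref{T}.

\end{document}
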